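\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}

\title{Unit distance graphs with exponential chromatic number\\
and arbitrary girth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2023 Buci\'c and Davies showed that a unit distance graph in $\R^d$ can
need $(1.074+o(1))^d$ colours however large its girth is required to be.

We prove their theorem from first principles in about a page, with the bound
$2^{d/6}>1.122^d$ for every $d\ge6$. The main step is that a suitable random
unit distance graph on $M$ vertices has large girth with probability at least
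$2^{-M}$, but has small chromatic number with probability at most $e^{-M}$.

The same comparison applies to orthogonality graphs and diameter graphs.
\end{abstract}

\section{Introduction}

The \emph{chromatic number} $\chi(G)$ of a graph $G$ is the least $k$ for which
$G$ is \emph{$k$-colourable}, meaning that its vertices can be given $k$ colours
with no edge monochromatic. Its \emph{girth} is at least $g$ if it has no cycle
of length less than $g$. Erd\H{o}s \cite{erdos59} showed that both parameters
can be large at once, by taking a random graph and then destroying its short
cycles.

One can ask for the same among graphs that come from geometry. A \emph{unit
distance graph} in $\R^d$ is a finite graph whose vertices can be placed at
distinct points of $\R^d$ so that every edge has length one. As in \cite{BD},
non-adjacent vertices may also be at distance one; if this never happens the
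placement is called \emph{faithful}. Frankl and Wilson \cite{FW} proved that the
chromatic number of such graphs can be exponential in $d$. The base was raised
to $1.239$ by Raigorodskii \cite{rai00}, and recently to $2$ by Davies
\cite{davies}.

Girth entered the subject through a 1975 question of Erd\H{o}s \cite{erdos75}
on $4$-chromatic unit distance graphs in the plane, answered by Wormald
\cite{wormald} and, for arbitrary girth, by O'Donnell \cite{odonnell}. In high
dimensions Kupavskii \cite{kupavskii} obtained girth at least $g$ and chromatic
number $(c_g+o(1))^d$ with $c_g>1$; see \cite{SR} for estimates of $c_g$.
Buci\'c and Davies \cite{BD} removed the dependence on $g$, with the bound
$(1.074+o(1))^d$. Our purpose is to give a simple proof of their theorem, in the
following slightly stronger form.

\begin{thm}\label{main}
For all integers $d\ge6$ and $g\ge3$ there is a unit distance graph in $\R^d$
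with girth at least $g$ and chromatic number greater than $2^{d/6}>1.122^d$.
\end{thm}

We know of two earlier routes to their theorem. Buci\'c and Davies realise a
blow-up of an orthogonality graph in twice the dimension, and then thin it out.
One version of the thinning uses random sampling, a tail estimate for pairs of
large vertex sets, deletion of short cycles and a majority colouring. The other
is an induction that relies on hypergraphs of large girth and chromatic number.
Because of the doubling their self-contained argument reaches only the base
$1.067$, and for $1.074$ they quote a construction of Raigorodskii \cite{rai99}.

The second route is due to Tomon \cite{tomon}, who proved that a large Cartesian
power of any graph $G$ has an \emph{induced} subgraph of large girth and
chromatic number $\chi(G)$. By a result of Horvat and Pisanski \cite{HP}, taking
powers costs no extra dimensions. So for $d\ge2$ a girth condition does not
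lower the maximum chromatic number at all, even for faithful graphs, and the
bound in Theorem~\ref{main} is not a new record. The general strategy of
\cite{tomon}, as set out in its Section~2, is to sample vertices and control the
sample by graph containers and concentration inequalities.

Like Tomon we work in a Cartesian power, and like Buci\'c and Davies we sample
edges. Our contribution is that, with these two choices, the whole girth
argument comes down to the estimates \eqref{eq:colour} and \eqref{eq:girth}
below. One is a union bound and the other is Harris's inequality. No tail
estimate, deletion step, container or auxiliary hypergraph is needed. The device
of comparing two exponentially small probabilities is borrowed from Ramsey
theory, where it was used by R\"odl, Ruci\'nski and Schacht \cite{RRS} and by
H\`an, Retter, R\"odl and Schacht \cite{HRRS}. As no dimensions are lost, a
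parity argument gives a good enough starting graph, so we also need neither
Stirling's formula nor any fact about the distribution of primes.

The same two estimates can replace the thinning step in the companion results of
\cite{BD}. An \emph{orthogonality graph} in $\Sph^{d-1}$ is a finite graph on
distinct unit vectors of $\R^d$ in which adjacent vectors are orthogonal. A
\emph{diameter graph} in $\R^d$ is a graph on a finite set of points in which
the length of every edge is the diameter of the set.

\begin{thm}[Buci\'c and Davies \cite{BD}]\label{other}
For every $g\ge3$ there are orthogonality graphs in $\Sph^{d-1}$ and diameter
graphs in $\R^d$ of girth at least $g$ whose chromatic numbers are at least
$(1.074+o(1))^d$ and $(1.107+o(1))^{\sqrt d}$ respectively. The $o(1)$ terms do
not depend on $g$.
\end{thm}

Section~\ref{sec:self} contains the complete proof of Theorem~\ref{main}. In
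Section~\ref{sec:black} we state the girth step for general graphs and deduce
Theorem~\ref{other}. Section~\ref{sec:con} discusses the limits of the argument.

\section{A self-contained proof}\label{sec:self}

We find a unit distance graph of large chromatic number, check that its
Cartesian powers are unit distance graphs, and take a random subgraph of one of
them. The first two steps are known, and we prove them for completeness. The
first is the construction of Frankl and Wilson \cite{FW}, analysed by
Berlekamp's ``oddtown'' argument \cite{berlekamp}.

\begin{lem}\label{start}
For every $d\ge6$ there is a unit distance graph $G$ in $\R^d$ with
$\chi(G)>2^{d/6}$.
\end{lem}

\begin{proof}
Write $d/6=rs$, where $r\ge1$ is a power of two and $1\le s<2$. The vertices of
$G$ are the subsets of $\{1,\dots,d\}$ of size $2r-1$, with $A$ and $B$ adjacent
when $|A\cap B|=r-1$. The indicator vectors of adjacent sets are at distance
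$\sqrt{2r}$, so after scaling $G$ is a unit distance graph.

For $0\le t<r$ the number $\binom{t}{r-1}$ is odd exactly when $t=r-1$. Also
$\binom{t+r}{r-1}$ has the same parity as $\binom{t}{r-1}$, because
$(1+x)^{t+r}\equiv(1+x)^t(1+x^r)\pmod2$. Hence $\binom{|A\cap B|}{r-1}$ is odd
exactly when $A$ and $B$ are adjacent or equal. Let $w_A$ be the vector over
$\mathbb{F}_2$ which records, for each of the $\binom{d}{r-1}$ sets of size
$r-1$, whether it is contained in $A$. Then
$\langle w_A,w_B\rangle=\binom{|A\cap B|}{r-1}\bmod 2$. So the vectors of one
colour class in a proper colouring are orthonormal, and thus linearly
independent. Therefore
\[
\chi(G)\ \ge\ \binom{d}{2r-1}\Big/\binom{d}{r-1}
\ =\ \prod_{j=r}^{2r-1}\frac{d-j+1}{j}
\ >\ \Big(\frac{d-2r}{2r}\Big)^{r}
\ =\ (3s-1)^r\ \ge\ 2^{rs}\ =\ 2^{d/6},
\]
where $3s-1\ge2^s$ holds at $s=1$ and $s=2$, and so between them by convexity.
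\end{proof}

The \emph{Cartesian power} $G^{\square N}$ has vertex set $V(G)^N$. Two sequences
are adjacent if they differ in exactly one position and their entries in that
position are adjacent in $G$.

\begin{lem}[Horvat and Pisanski \cite{HP}]\label{power}
If $G$ is a unit distance graph in $\R^d$ with $d\ge2$, then so is
$G^{\square N}$ for every $N\ge1$.
\end{lem}

\begin{proof}
Choose the first coordinate axis not perpendicular to the difference of any two
distinct vertices. Identify $\R^d$ with $\mathbb{C}\times\R^{d-2}$ and write each
vertex as $v=(v',v'')$, so that the complex numbers $v'$ are distinct. Given
$z\in\mathbb{C}$ with $|z|=1$, place the sequence $x=(x_1,\dots,x_N)$ at
\[
\Big(\sum_{i=1}^N z^i x_i',\ \sum_{i=1}^N x_i''\Big).
\]
If $x$ and $y$ differ only in position $i$, they are placed at distance
$\|x_i-y_i\|$, so all edges have length one. For any $x\ne y$ the polynomial
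$\sum_i(x_i'-y_i')z^i$ is non-zero, so the placement is injective for all but
finitely many $z$.
\end{proof}

For the last step, keep each edge of a finite graph independently with
probability $q\in(0,1)$, and call an event \emph{decreasing} if it stays true
when edges are removed. Harris's inequality \cite{harris} says that decreasing
events $A_1,\dots,A_t$ satisfy
$\Prob(A_1\cap\dots\cap A_t)\ge\Prob(A_1)\cdots\Prob(A_t)$.\footnote{Here is the
usual proof. Intersections of decreasing events are decreasing, so it is enough
to treat two events $A,B$. Induct on the number of edges, the case of no edges
being trivial. Let $a_1\le a_0$ and $b_1\le b_0$ be the probabilities of $A$ and
$B$ given that a fixed edge is kept (index $1$) or not (index $0$). Then
$\Prob(A\cap B)\ge qa_1b_1+(1-q)a_0b_0
=\Prob(A)\Prob(B)+q(1-q)(a_0-a_1)(b_0-b_1)\ge\Prob(A)\Prob(B)$.}
It gives a quick proof of the non-induced form of Tomon's theorem on Cartesian
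powers.

\begin{prop}\label{girth}
Let $k\ge1$ and $g\ge3$ be integers, let $G$ be an $n$-vertex graph with
$\chi(G)>k$, and put $N=(kn^2)^g$. Then $G^{\square N}$ has a subgraph $H$ with
girth at least $g$ and $\chi(H)>k$.
\end{prop}

\begin{proof}
Let $M=n^N$ be the number of vertices of $G^{\square N}$, and note that $n\ge2$.
Form $H$ by keeping each edge independently with probability $q=kn/N<1$.

Fixing the entries in all positions but one gives a copy of $G$ in
$G^{\square N}$. There are $NM/n$ such copies, and they are edge-disjoint. Each
of the $k^M$ ways to give the vertices $k$ colours makes an edge of every copy
monochromatic, and it is a proper colouring of $H$ only if none of these edges
is kept. Since $k\le e^{k-1}$,
\begin{equation}\label{eq:colour}
\Prob(H\text{ is $k$-colourable})\ \le\ k^M(1-q)^{NM/n}\ \le\ (ke^{-k})^M
\ \le\ e^{-M}.
\end{equation}

All degrees in $G^{\square N}$ are at most $nN$, and a cycle of length $\ell$ is
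determined by a starting vertex and its first $\ell-1$ steps. So there are at
most $M(nN)^{\ell-1}$ such cycles. The event that a given one is not contained
in $H$ is decreasing and has probability $1-q^\ell$. By Harris's inequality and
the bound $\prod_i(1-a_i)\ge1-\sum_i a_i$ for $a_i\in[0,1]$,
\begin{equation}\label{eq:girth}
\Prob(H\text{ has girth at least }g)
\ \ge\ \prod_{3\le\ell<g}(1-q^\ell)^{M(nN)^{\ell-1}}
\ \ge\ \Big(1-\sum_{3\le\ell<g}\frac{(kn^2)^\ell}{nN}\Big)^{M}\ \ge\ 2^{-M},
\end{equation}
as the geometric sum is at most $(kn^2)^g/(nN)=1/n\le1/2$.

Since $2^{-M}>e^{-M}$, some outcome has girth at least $g$ and is not
$k$-colourable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $G$ from Lemma~\ref{start} and apply Proposition~\ref{girth} with
$k=\chi(G)-1$. The resulting graph $H$ has girth at least $g$ and
$\chi(H)\ge\chi(G)>2^{d/6}$. It is a subgraph of $G^{\square N}$, so it is a unit
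distance graph in $\R^d$ by Lemma~\ref{power}.
\end{proof}

\section{A black-box version}\label{sec:black}

This section is not needed for Theorem~\ref{main}. The proof of
Proposition~\ref{girth} used only an upper bound on the degrees and a lower
bound on the number of monochromatic edges, and we now record it in that
generality.

\begin{prop}\label{general}
Let $k,M\ge1$ and $g\ge3$ be integers, let $\varepsilon>0$, and let
$D\ge2(k/\varepsilon)^g$ be an integer. Suppose that $\Gamma$ has $M$ vertices
and maximum degree at most $D$, and that every colouring of its vertices with
$k$ colours has at least $\varepsilon DM$ monochromatic edges. Then $\Gamma$ has
a subgraph with girth at least $g$ and chromatic number greater than $k$.
\end{prop}

\begin{proof}
As $\Gamma$ has at most $DM/2$ edges, we have $k/\varepsilon\ge2$. Keep each edge
independently with probability $q=k/(\varepsilon D)<1$. As in
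\eqref{eq:colour}, the result is $k$-colourable with probability at most
$k^M(1-q)^{\varepsilon DM}\le e^{-M}$. There are at most $MD^{\ell-1}$ cycles of
length $\ell$ in $\Gamma$, and
$\sum_{3\le\ell<g}D^{\ell-1}q^\ell\le(k/\varepsilon)^g/D\le1/2$. So, as in
\eqref{eq:girth}, the girth is at least $g$ with probability at least
$2^{-M}>e^{-M}$.
\end{proof}

For Theorem~\ref{other} we use the same starting graphs and the same geometry as
\cite{BD}. Only the thinning changes.

\begin{thm}[Raigorodskii \cite{rai99}]\label{rai}
The chromatic number of an orthogonality graph in $\Sph^{t-1}$ can be as large
as $(2/\sqrt3+o(1))^t$, as $t\to\infty$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{other}]
Let $G$ be a graph from Theorem~\ref{rai}, with $n$ vertices and
$\chi(G)=k+1\ge2$. Its \emph{blow-up} $\Gamma$ has vertex set
$V(G)\times\{1,\dots,m\}$, with $(u,i)$ adjacent to $(v,j)$ whenever
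$uv\in E(G)$. Choosing one vertex $(v,j)$ for each $v\in V(G)$ gives a copy of
$G$. Under any colouring with $k$ colours, each of these $m^n$ copies has a
monochromatic edge. Every edge lies in $m^{n-2}$ copies, so at least $m^2$ edges
are monochromatic. For large $m$, Proposition~\ref{general} with $D=M=nm$ and
$\varepsilon=1/n^2$ gives a subgraph $H$ of $\Gamma$ with girth at least $g$ and
$\chi(H)\ge\chi(G)$.

Following \cite{BD}, give each vertex $(v,j)$ its own angle
$\theta\in(0,\pi/2)$ and place it at $(v\cos\theta,v\sin\theta)\in\Sph^{2t-1}$.
Adjacent vertices receive orthogonal vectors. The first halves of these vectors
have distinct lengths, so no two of the vectors are equal or opposite. Thus $H$
is an orthogonality graph in $\Sph^{2t-1}$. Taking $t=\lfloor d/2\rfloor$ gives
the base $(2/\sqrt3)^{1/2}>1.074$.

Following Kahn and Kalai \cite{KK}, send each of these vectors $w$ to the matrix
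$ww^{\mathsf T}$. The symmetric $2t\times2t$ matrices, with the Frobenius norm,
form a Euclidean space of dimension $t(2t+1)$ in which
$\|uu^{\mathsf T}-ww^{\mathsf T}\|^2=2-2\langle u,w\rangle^2$. So the images are
distinct, all distances are at most $\sqrt2$, and every edge has length
$\sqrt2$. Thus $H$ is a diameter graph in this space. The largest $t$ with
$t(2t+1)\le d$ is $(1+o(1))\sqrt{d/2}$, which gives the base
$(2/\sqrt3)^{1/\sqrt2}>1.107$. In both cases $G$ was chosen independently of
$g$.
\end{proof}

\section{Concluding remarks}\label{sec:con}

We chose the base $2^{1/6}$ to keep Lemma~\ref{start} short. The rest of
Section~\ref{sec:self} accepts any unit distance graph with an edge, in any
dimension $d\ge2$. Starting instead from the bound of Davies \cite{davies} gives
chromatic number $(2+o(1))^d$ with arbitrary girth. This consequence was already
drawn from Tomon's theorem by Akhiiarov, Koshelev, Kupavskii and Raigorodskii
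\cite{AKKR}, who also give new bounds in the setting of Theorem~\ref{other}. For
earlier uses of the many copies of $G$ inside $G^{\square N}$ in Euclidean Ramsey
theory, see Axenovich, Liu and Sagdeev \cite{ALS}.

Each of the earlier routes gives something beyond Theorem~\ref{main} that ours
does not. Our graphs are random, while \cite{BD} also has an explicit
construction. They are obtained by discarding edges, so their placements need
not be faithful, while those of \cite{tomon} are.

Finally, the sums in Lemma~\ref{power} need not lie on a sphere even when $G$
does, which is why Section~\ref{sec:black} returns to blow-ups. We do not know
whether the doubling of the dimension can be avoided for orthogonality graphs.

\end{document}
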